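\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rr}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title[Steady states with every admissible mass]{Boundary concentrating steady states of the Keller--Segel system with every admissible mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary Keller--Segel equation
$$-\Delta u+u=\lambda e^u\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,$$
in a domain of $\rr^N$, $N\ge2$, which is convex or $C^{1,1}$ and is invariant under $SO(N_1)\times SO(N_2)$, $N_1+N_2=N$. This class contains balls and bodies of revolution. For every small $\lambda$, with no non-resonance condition, we find solutions concentrating at the boundary. Their mass can diverge at any prescribed rate up to $M_*|\ln\lambda|$, and the constant $M_*$ is optimal. The limit profiles solve a Signorini problem. The profile found by Pistoia and Vaira in the ball is the largest of them.
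\end{abstract}

\maketitle

\section{Introduction}

Many microorganisms release a chemical signal and move up its gradient. The simplest version of the model proposed for this mechanism by Keller and Segel \cite{KS} is
$$v_t=\Delta v-\nabla\cdot(v\nabla u),\qquad u_t=\Delta u-u+v\qquad\text{in }\Omega,$$
with Neumann conditions on the boundary of a bounded domain $\Omega\subset\rr^N$. Here $v$ is the density of the cells and $u$ is the concentration of the signal. The positive steady states are the pairs $(u,\lambda e^u)$, where $\lambda>0$ and
\begin{equation}\label{p}
-\Delta u+u=\lambda e^u\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega .
\end{equation}
The \emph{mass} of a solution is $\int_\Omega\lambda e^u$. We are interested in small $\lambda$, and we write $L=|\ln\lambda|$.

Planar solutions with bounded mass were studied in \cite{SS,WW}. Del Pino and Wei \cite{DW} built solutions with any fixed number of peaks. In rotationally symmetric domains of $\rr^N$ which do not meet the axes, Agudelo and Pistoia \cite{AP} obtained concentration on a fixed number of $(N-2)$-dimensional orbits.

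A different regime was discovered by Pistoia and Vaira \cite{PV}. Let $\U$ solve
$$-\Delta\U+\U=0\ \text{ in }\Omega,\qquad \U=1\ \text{ on }\partial\Omega,\qquad\text{and set}\quad M_*=\int_\Omega\U .$$
They proved that in a ball there is, for all small $\lambda$, a radial solution with unbounded mass such that $u_\lambda/L\to\U$ locally uniformly. Further radial solutions with unbounded mass were found in \cite{BCN,BCR}. Del Pino, Pistoia and Vaira \cite{DPV} extended the result of \cite{PV} to smooth planar domains, for values of $\lambda$ which satisfy a non-resonance condition. They also stated their belief that such solutions exist when $N\ge3$.

Here we show that these two regimes are the ends of a single family, which exists for every small $\lambda$. Let $N=N_1+N_2$ with $N_1,N_2\ge1$, and let $\Gamma=SO(N_1)\times SO(N_2)$. We assume:
\begin{itemize}
\item[(H)] $\Omega$ is a bounded $\Gamma$-invariant domain which is convex or of class $C^{1,1}$.
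\end{itemize}
If $N=2$ no symmetry is required. If $N_1=1$ and $N\ge3$, then $\Omega$ is a body of revolution, which may meet its axis. Edges and vertices are allowed in the convex case. Solutions are taken in $H^1(\Omega)\cap C(\overline\Omega)$, and they are classical if $\partial\Omega$ is smooth.

Let $a(x)$ be the $(N-2)$-dimensional measure of the orbit $\Gamma x$. It is a constant multiple of $|x'|^{N_1-1}|x''|^{N_2-1}$, where $x=(x',x'')$, and $a\equiv1$ if $N=2$. Put $\bar a=\max_{\partial\Omega}a$ and $\|\psi\|^2=\int_\Omega|\nabla\psi|^2+\psi^2$. For $c\ge0$ let $V_c$ be the element of least norm in
$$\mathcal K_c=\{\psi\in H^1(\Omega):\ \psi\ge(1-c/a)_+\text{ on }\partial\Omega\},$$
where the obstacle is $1$ if $c=0$. Thus $-\Delta V_c+V_c=0$ in $\Omega$, and on $\partial\Omega$ we have the Signorini conditions
$$V_c\ge1-\frac ca,\qquad \partial_\nu V_c\ge0,\qquad \Big(V_c-1+\frac ca\Big)\partial_\nu V_c=0 .$$
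Note that $V_0=\U$ and $V_{\bar a}=0$. Our main theorem is the following.

\begin{theorem}\label{main}
Assume {\rm(H)}. Let $M(\lambda)\to+\infty$ and $M(\lambda)/L\to M_0\in[0,M_*]$ as $\lambda\to0$. There is $\lambda_0>0$ such that for every $\lambda\in(0,\lambda_0)$ problem \eqref{p} has a $\Gamma$-invariant solution $u_\lambda$ with
$$\int_\Omega\lambda e^{u_\lambda}=(1+o(1))M(\lambda),\qquad \lambda e^{u_\lambda}\to0\ \text{ locally uniformly in }\Omega .$$
Moreover, there is $c\in[0,\bar a]$ with $\int_\Omega V_c=M_0$ such that
$$\frac{u_\lambda}{L}\to V_c\ \text{ locally uniformly in }\Omega,\qquad \frac{\lambda e^{u_\lambda}}{L}\rightharpoonup\partial_\nu V_c\ \text{ as measures on }\overline\Omega .$$
If $M_0=M_*$, the limit is $\U$.
\end{theorem}

No larger mass can concentrate at the boundary, with or without symmetry.

\begin{proposition}\label{sharp}
Let $\Omega\subset\rr^N$ be a bounded Lipschitz domain. Let $u_\lambda$ solve \eqref{p} along a sequence $\lambda\to0$, with $\int_K\lambda e^{u_\lambda}=o(L)$ for every compact $K\subset\Omega$. Then $\limsup L^{-1}\int_\Omega\lambda e^{u_\lambda}\le M_*$. Moreover, $L^{-1}\int_\Omega\lambda e^{u_\lambda}\to M_*$ if and only if $u_\lambda/L\to\U$ in $L^1(\Omega)$.
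\end{proposition}

The solutions in Theorem \ref{main} concentrate on a growing number of orbits, and this number can be prescribed. Set
$$n_*=\frac1{4\pi}\int_{\partial\Omega}\frac{\partial_\nu\U}{a}\,dS .$$
Under (H), $\partial_\nu\U$ is bounded, and $\int_{\partial\Omega}dS/a$ is the length of the curve generating $\partial\Omega$. Hence $0<n_*<\infty$.

\begin{theorem}\label{ladder}
Assume {\rm(H)} and let $\theta\in(0,1)$. For every sufficiently small $\lambda$ and every integer $1\le m\le\theta n_*L$, problem \eqref{p} has a $\Gamma$-invariant solution $u$ with the following property. There are orbits $\Gamma\xi_1,\dots,\Gamma\xi_m\subset\partial\Omega$, with disjoint neighborhoods $B_j$ of width $o(1)$, such that
$$\sup_{\Omega\setminus\bigcup B_j}\lambda e^u=o(1),\qquad \sum_{j=1}^m\Big|\int_{B_j}\lambda e^u-4\pi a(\xi_j)\Big|=o(1),$$
uniformly in $m$. Solutions with different $m$ are not related by an isometry of $\Omega$.
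\end{theorem}

The case $M_0=M_*$ of Theorem \ref{main} gives the limit of \cite{PV,DPV} in every dimension and for every small $\lambda$, in all the domains (H), including cylinders, cones and convex polygons. The results also add to \cite{PV} in the ball of radius $r_0$. Taking $N_1=1$ and $N\ge3$, we get at least
$$\big(\tfrac14r_0\,\U'(r_0)-o(1)\big)|\ln\lambda|$$
non-congruent nonradial solutions. For $0<M_0<M_*$ the limit $V_c$ is nonradial as well, because $c>0$ and the limit measure is carried by the band $\{a\ge c\}$, which avoids the poles. We do not settle whether the limit $\U$ is attained for every small $\lambda$ in a domain of $\rr^N$, $N\ge3$, without symmetry.

The resonances in \cite{DPV} come from the one-dimensional layer, which we do not use. We place $m$ two-dimensional bubbles on the generating curve and maximize a discrete energy. The key fact is that, as long as $m\le\theta n_*L$, maximality forces the bubbles to have width at most a positive power of $\lambda$. It also keeps them at distance at least a negative power of $L$ from each other, and it keeps them away from the axes and from concentrations of curvature. The errors are then powers of $\lambda$, while the losses in the linear theory are powers of $L$.

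The reduction follows the scheme of \cite{DKM,DW}, with $L^p$ estimates for $p$ near $1$ as in \cite{EGP}. Maximization was used to obtain clusters of bubbles in \cite{WYZ,AP}, and to obtain a growing number of spikes for a different equation in \cite{LNW,AWZ}. The passage to the limit is modelled on the theory of weighted Fekete points \cite{ST}.

Section \ref{s2} deals with the limit problem and Section \ref{s3} with the Green function. The concentration points are chosen in Section \ref{s4}. In Section \ref{s5} we define the approximated solution and estimate its error, and in Section \ref{s6} we complete the proofs.

\section{The limit problem}\label{s2}

Let $G(x,y)$ be the Neumann Green function of $-\Delta+1$, and write $G\mu=\int G(\cdot,y)\,d\mu(y)$. We use the following standard facts, valid in bounded Lipschitz domains (see \cite{GS} for the underlying heat kernel bounds). The kernel $G$ is symmetric and continuous off the diagonal of $\overline\Omega\times\overline\Omega$. It is comparable to $|x-y|^{2-N}$, or to $1+|\ln|x-y||$ if $N=2$. Hence weak convergence $\mu_k\rightharpoonup\mu$ of positive measures implies $G\mu_k\to G\mu$ in $L^1(\Omega)$ and in $L^1(\partial\Omega)$. If $\iint G\,d\mu\,d\mu<\infty$, then $G\mu\in H^1(\Omega)$, its trace agrees a.e.\ with its boundary values, and
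$$\|G\mu\|^2=\iint G\,d\mu\,d\mu,\qquad \langle G\mu,\psi\rangle=\int\psi\,d\mu\quad\text{for Lipschitz }\psi .$$

\begin{proof}[Proof of Proposition \ref{sharp}]
The mass equals $\int_\Omega u_\lambda$. By Jensen's inequality the mean value $\bar u$ satisfies $\bar u\ge\lambda e^{\bar u}$, so the mass is $O(L)$. Along a subsequence, $\lambda e^{u_\lambda}/L$ converges to a measure $\mu$ on $\partial\Omega$, and $u_\lambda/L\to V=G\mu$ in $L^1(\Omega)$. For $\varepsilon>0$ we have $|\{u_\lambda>(1+\varepsilon)L\}|\le CL\lambda^\varepsilon$, so $V\le1$. Since $-\Delta V+V=0$ in $\Omega$, the maximum principle gives $V\le\U$. Therefore $\int_\Omega V\le M_*$, with equality only if $V=\U$.
\end{proof}

From now on we assume (H). For a positive measure $\mu$ on $\partial\Omega$ set $n(\mu)=\frac1{4\pi}\int d\mu/a$. We call $(\mu,c)$, with $c\ge0$, a \emph{limit pair} if $n(\mu)<\infty$ and
$$G\mu\ge1-\frac ca\ \text{ a.e.\ on }\partial\Omega,\qquad \iint G\,d\mu\,d\mu\le\int\Big(1-\frac ca\Big)d\mu .$$
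Examples are $(0,\bar a)$ and $(\mu_*,0)$, where $\mu_*=\partial_\nu\U\,dS$ and $n(\mu_*)=n_*$.

\begin{lemma}\label{pair}
If $(\mu,c)$ is a limit pair, then $G\mu=V_c$. If $(\mu',c')$ is another one, then
\begin{equation}\label{mono}
\|G\mu-G\mu'\|^2\le4\pi(c'-c)\big(n(\mu)-n(\mu')\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $(1-c'/a)_+$ is Lipschitz on $\overline\Omega$. A function of $H^1$ with nonnegative trace is a limit of Lipschitz functions which are nonnegative on $\partial\Omega$. Hence
$$\langle G\mu,\psi\rangle\ge\int\Big(1-\frac{c'}a\Big)d\mu\qquad\text{for all }\psi\in\mathcal K_{c'} .$$
For $c'=c$ this gives $\langle G\mu,\psi-G\mu\rangle\ge0$ on $\mathcal K_c$. Since $G\mu\in\mathcal K_c$, we get $G\mu=V_c$. Taking $\psi=G\mu'$ gives $\langle G\mu,G\mu-G\mu'\rangle\le4\pi(c'-c)n(\mu)$. Exchanging the pairs and adding, we obtain \eqref{mono}.
\end{proof}

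For $\xi\in\partial\Omega$ with $a(\xi)>0$, let $m_\xi$ be $4\pi$ times the $(N-2)$-dimensional measure on $\Gamma\xi$, and let $G_\xi=Gm_\xi$. This function is positive and invariant, and
\begin{equation}\label{sym}
a(\zeta)G_\xi(\zeta)=a(\xi)G_\zeta(\xi).
\end{equation}
Given such points $\xi_1,\dots,\xi_l$ on distinct orbits, we write
$$\Phi=\sum_kG_{\xi_k},\qquad \Phi_j=\sum_{k\ne j}G_{\xi_k},\qquad \mu_L=\frac1L\sum_km_{\xi_k}.$$
Thus $G\mu_L=\Phi/L$ and $n(\mu_L)=l/L$.

\begin{lemma}\label{limit}
Let $c\ge0$. Along a sequence $L\to\infty$ consider configurations with $l=O(L)$ and $\mu_L\rightharpoonup\mu$. Suppose that
$$\liminf\frac\Phi L\ge1-\frac ca\ \text{ a.e.\ on }\partial\Omega,\qquad \frac{\Phi_j(\xi_j)}L\le1-\frac c{a(\xi_j)}+o(1)\ \text{ uniformly in }j .$$
Then $(\mu,c)$ is a limit pair and $n(\mu)\le\liminf l/L$. If $c>0$, then $a(\xi_j)\ge c-o(1)$ and $l/L\to n(\mu)$.
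\end{lemma}

\begin{proof}
The bound on $n(\mu)$ follows from the lower semicontinuity of $1/a$. The last sentence follows from $\Phi_j\ge0$. The inequality $G\mu\ge1-c/a$ follows from the convergence in $L^1(\partial\Omega)$. Finally, for $A>0$,
$$\iint\min(G,A)\,d\mu_Ld\mu_L\le\sum_j\frac{4\pi a(\xi_j)}L\,\frac{\Phi_j(\xi_j)}L+Al\Big(\frac{4\pi\bar a}L\Big)^2\le\int\Big(1-\frac ca\Big)d\mu_L+o(1).$$
Let $L\to\infty$ and then $A\to\infty$.
\end{proof}

\section{The Green function near the boundary}\label{s3}

Let $P$ be the plane spanned by the first coordinate axes of $\rr^{N_1}$ and $\rr^{N_2}$. Let $Q\subset P$ be the set where the coordinate of each factor of dimension at least two is positive. Every orbit with $a>0$ meets $Q$ exactly once, so we identify invariant sets and functions with their restrictions to $Q$. The section $D=\Omega\cap P$ is convex or $C^{1,1}$. In the second case this holds because, by symmetry, the normal to $\partial\Omega$ at a point of $P$ lies in $P$. Put
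$$\Sigma_\eta=\{\xi\in\partial D\cap Q:\ a(\xi)\ge\eta\},\qquad 0<\eta<\bar a .$$

Each component of $\partial D$ bounds a Jordan domain of the Riemann sphere on the side of $D$. Composing a Riemann map of that domain with $e^{\ii z}$, we get coordinates $z=s+\ii t$ on a collar of the component, with $s\in\rr/2\pi\mathbb Z$ and $t\ge0$ small. The metric is $\omega|dz|^2$, where
\begin{equation}\label{omega}
\ln\omega(z)=h(z)-\int\ln|e^{\ii z}-e^{\ii y}|\,d\beta(y),
\end{equation}
$h$ is H\"older continuous, and $\beta$ is a positive measure on $\rr/2\pi\mathbb Z$. In the $C^{1,1}$ case this holds with $\beta=0$, by the Kellogg--Warschawski theorem. In the convex case it is the Schwarz--Christoffel formula, and $\beta$ is $2/\pi$ times the turning of the tangent; see \cite[Chapter 3]{Po} for both results. Then $\beta$ has mass $4$ and its atoms have mass less than $2$. By Jensen's inequality, in both cases
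$$\inf\omega>0,\qquad \omega\in L^{p_0}(dz)\ \text{ for some }p_0>1 .$$
For invariant functions the volume element in the collar is $a\omega\,dz$, and the Laplacian is $\omega^{-1}(\Delta_z+\nabla_z\ln a\cdot\nabla_z)$.

Given $\eta$, let $\C$ be the part of the collars within $z$-distance $t_1$ of $\Sigma_\eta$, where $t_1$ is so small that $a\ge\eta/2$ near $\C$. On $\C$ we have $|\nabla_z\ln a|\le C\sqrt\omega\in L^{2p_0}$, so $a$ is H\"older continuous in $z$. Let $Tf=\int_\Omega G(\cdot,y)f(y)\,dy$, and for invariant $f$ let
$$\|f\|_{(p)}=\|\omega f\|_{L^p(\C,dz)}+\|f\|_{L^\infty(\Omega\setminus\C)} .$$

\begin{lemma}\label{T}
For $1<p\le p_0$ there are $\alpha,C>0$ such that $\|Tf\|_\infty+[Tf]_{C^\alpha(\C)}\le C\|f\|_{(p)}$.
\end{lemma}

\begin{proof}
By the maximum principle, the part of $f$ outside $\C$ contributes at most its supremum to $\|Tf\|_\infty$. Suppose $f$ is supported in $\C$. The planar Sobolev inequality gives $\|Tf\|\le C\|f\|_{(p)}$. Near $\C$, the function $v=Tf$ solves $-\mathrm{div}_z(a\nabla_zv)+a\omega v=a\omega f$ with a Neumann condition on $t=0$. After an even reflection, the De Giorgi--Nash--Moser estimates in the plane \cite[Chapter 8]{GT} bound $v$ near $\C$. The maximum principle bounds it elsewhere. The same local estimates give the H\"older bound for general $f$.
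\end{proof}

Fix a smooth function $0\le\chi\le1$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. For $\xi\in\Sigma_\eta$ with coordinate $s_\xi$, put $r=|z-s_\xi|$ and $\hat\chi_\xi=\chi(r/t_1)$. We also consider the bubble $w_\delta=8\delta^2/(\delta^2+r^2)^2$, whose integral over the half-plane $t>0$ is $4\pi$.

\begin{lemma}\label{freeze}
There are $p_1\in(1,2)$ and $\alpha\in(0,1)$ with the following properties.
\begin{itemize}
\item[(i)] If $k\in C^1$ solves $-\Delta_zk=f$ for $t>0$ and $\partial_tk=0$ for $t=0$, with $f$ bounded, then
$$\|T(\hat\chi_\xi f/\omega)-\hat\chi_\xi k\|_\infty\le C\|k\|_{W^{1,p_1}(\{r<t_1\})} .$$
\item[(ii)] $G_\xi=-4\hat\chi_\xi\ln r+H_\xi$, where $H_\xi$ is uniformly bounded and $H_\xi(z)$ is of class $C^\alpha$ in $(z,s_\xi)$ for $z\in\C$.
\item[(iii)] $T(\hat\chi_\xi w_\delta/\omega)=-2\hat\chi_\xi\ln(\delta^2+r^2)+H_\xi+O(\delta^\alpha)$ uniformly in $\Omega$.
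\end{itemize}
\end{lemma}

\begin{proof}
Choose $p_1<2$ with $\frac1{p_1}+\frac1{2p_0}<1$. The difference in (i) equals
$$S_\xi k=T\Big(\omega^{-1}\big[2\nabla\hat\chi_\xi\cdot\nabla k+k\Delta\hat\chi_\xi+\nabla\ln a\cdot\nabla(\hat\chi_\xi k)\big]-\hat\chi_\xi k\Big),$$
with derivatives taken in $z$. By the H\"older and Sobolev inequalities, the argument of $T$ has $(p)$-norm at most $C\|k\|_{W^{1,p_1}}$ for some $p>1$. Lemma \ref{T} gives (i), together with a H\"older bound for $S_\xi k$.

Set $H_\xi=S_\xi(-4\ln r)$. The function $k=-2\ln(\delta^2+r^2)$ satisfies $-\Delta k=w_\delta$ and $\|k+4\ln r\|_{W^{1,p_1}}\le C\delta^{2/p_1-1}$. This proves (iii), and letting $\delta\to0$ gives the formula in (ii). A translation by $y$ changes $\hat\chi_\xi\ln r$ by $O(|y|^{2/p_1-1})$ in $W^{1,p_1}$. This gives the H\"older dependence on $s_\xi$.
\end{proof}

\section{The concentration points}\label{s4}

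Fix $\theta\in(0,1)$ and let $1\le m\le\theta n_*L$. Given $\eta$, define
$$\sigma=\lambda^{\eta/(8\bar a)},\qquad \omega_\xi=\omega(s_\xi+\ii\sigma),\qquad g(\xi)=\ln\frac{\omega_\xi}8+\frac12H_\xi(\xi)+2 .$$
On $\Sigma_\eta$ we have $g\ge-C$, where $C$ depends on $\eta$ but not on $\lambda$. Moreover,
\begin{equation}\label{gae}
\sup_{\eta,\lambda}g(\xi)<\infty\qquad\text{for a.e.\ }\xi\in\partial\Omega .
\end{equation}
Indeed, $H_\xi(\xi)$ does not depend on $\eta$, the logarithmic potential of $\beta$ is finite for a.e.\ $s$, and a Riemann map is absolutely continuous on the circle when the boundary is rectifiable.

For configurations $\xi=(\xi_1,\dots,\xi_l)$ of \emph{at most} $m$ distinct points of $\Sigma_\eta$, let
$$E(\xi)=\sum_{j=1}^la(\xi_j)\Big(L-g(\xi_j)-\frac12\Phi_j(\xi_j)\Big).$$
Since $E\to-\infty$ at collisions, $E$ attains its maximum $E^*$. We set $d(\xi)=E^*-E(\xi)$, and we call $\xi$ \emph{admissible} if $d(\xi)\le L^{-2}$. Put
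$$\kappa_j=a(\xi_j)\big(L-g(\xi_j)-\Phi_j(\xi_j)\big),\qquad \kappa=\sup_{\Sigma_\eta}a\,(L-g-\Phi).$$
By \eqref{sym}, removing $\xi_j$ lowers $E$ by $\kappa_j$, and adding a point $\zeta$ raises $E$ by $a(L-g-\Phi)(\zeta)$. We may therefore compare an admissible configuration with those obtained by moving, removing or adding one point. This gives
\begin{gather}
a\,(L-g-\Phi_j)\le\kappa_j+d\quad\text{on }\Sigma_\eta,\label{move}\\
\kappa_j\ge-1,\qquad \kappa_j\ge\kappa-1,\qquad \kappa\le1\ \text{ if }l<m .\label{kappa}
\end{gather}

\begin{lemma}\label{key}
There is $\eta>0$ such that, for all small $\lambda$ and all $m\le\theta n_*L$, every admissible configuration satisfies $\kappa\ge3\eta L$. Consequently $l=m$ and $a(\xi_j)\ge2\eta$ for all $j$.
\end{lemma}

\begin{proof}
Otherwise, for each large integer $k$ and $\eta=1/k$, there is an admissible configuration with $\kappa<3L/k$. We can take $L=L_k$ so large that $L\ge k^2$ and $g\ge-L/k$ on $\Sigma_{1/k}$. By the definition of $\kappa$ and \eqref{gae}, $\liminf\Phi/L\ge1$ a.e.\ on $\partial\Omega$. Since $\kappa_j\ge-1$, we also have $\Phi_j(\xi_j)/L\le1+2/k$.

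By Lemma \ref{limit}, a weak limit $\mu$ of $\mu_L$ gives a limit pair $(\mu,0)$ with $n(\mu)\le\theta n_*$. By Lemma \ref{pair}, $G\mu=\U$. Thus $\mu=\mu_*$ and $n(\mu)=n_*$, a contradiction. The last assertion follows from \eqref{kappa} and $\kappa_j\le a(\xi_j)(L+C)$.
\end{proof}

We fix this $\eta$. In what follows $\lambda$ is small, and the positive constants $C$ and $\gamma\le1$ depend only on $\Omega$ and $\theta$. The exponent $\gamma$ may decrease finitely many times. Since $\sigma$ is a power of $\lambda$, powers of $L$ are absorbed in $O(\sigma^\gamma)$. This applies in particular to sums over the $m\le CL$ points. We write $s_j$, $r_j$, $\omega_j$, $\hat\chi_j$ for the objects attached to $\xi_j$.

\begin{lemma}\label{sep}
For an admissible configuration, $|s_j-s_k|\ge L^{-1/\alpha}/C$ whenever $\xi_j\ne\xi_k$ lie on the same component of $\partial D$. Moreover,
\begin{equation}\label{beta}
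\beta\big(\{|y-s_j|\le\sqrt\sigma\}\big)\le C(d+\sigma^\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Decreasing $\alpha$, we may assume that $a$ and $h$ are of class $C^\alpha$. Fix $j$ and let
$$\Psi(z)=4\sum_k\ln|e^{\ii z}-e^{\ii s_k}|+\int\ln|e^{\ii z-\sigma}-e^{\ii y}|\,d\beta(y),$$
where the sum runs over the other points on the component of $\xi_j$. By \eqref{omega} and Lemma \ref{freeze}, $\Psi+g+\Phi_j$ has $C^\alpha$ norm at most $CL$ on the part of $\Sigma_\eta$ in this component. Divide \eqref{move} by $a$ and subtract the identity defining $\kappa_j$. Since $0\le\kappa_j\le CL$, we get
\begin{equation}\label{psi}
\Psi(s)-\Psi(s_j)\le Cd+CL|s-s_j|^\alpha
\end{equation}
for $s$ in a neighborhood of $s_j$ of fixed size. For the other real $s$, \eqref{psi} holds with a larger $C$. Indeed $\Psi\le CL$, while $\Psi(s_j)\ge-CL$ because $(g+\Phi_j)(\xi_j)\le L$.

As a function of $e^{\ii z}$, $\Psi$ is the Poisson integral of its boundary values. Hence
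\begin{equation}\label{poisson}
\Psi(s_j+\ii t)-\Psi(s_j)\le Cd+CLt^\alpha,\qquad 0<t<1 .
\end{equation}
Now observe that
\begin{equation}\label{sinh}
|e^{\ii s-t}-e^{\ii y}|^2=e^{-t}\big(4\sinh^2(t/2)+|e^{\ii s}-e^{\ii y}|^2\big).
\end{equation}
So each logarithm in $\Psi$ decreases by at most $t/2$ when $z$ goes from $s_j$ to $s_j+\ii t$. Their total weight is at most $CL$. Therefore the bound \eqref{poisson} also holds for each term of the sum, and for the integral over any set.

With $t=L^{-1/\alpha}$ this gives $\ln(t/|s_j-s_k|)\le C$. With $t=8\sqrt\sigma$, the integrand increases by at least $\ln2$ on $\{|y-s_j|\le\sqrt\sigma\}$, and \eqref{beta} follows.
\end{proof}

\section{The approximated solution and the error estimate}\label{s5}

Let $\xi$ be admissible. We choose the widths $\delta_j$ so that
\begin{equation}\label{delta}
\ln(8\delta_j^2)=-L+\ln\omega_j+H_{\xi_j}(\xi_j)+\Phi_j(\xi_j)+O(\sigma^\gamma),\qquad |\partial_{s_k}\ln\delta_j|\le L^C/\sigma .
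\end{equation}
To do so, expand the right-hand side by \eqref{omega} and Lemma \ref{freeze}(ii), and replace the H\"older functions $h$ and $H$ by their mollifications at scale $\sigma$. Then $\delta_j$ is smooth in $(s_1,\dots,s_m)$, and the derivative bound follows from Lemma \ref{sep}. Since $2\ln(1/\delta_j)=\kappa_j/a(\xi_j)+O(1)$, Lemma \ref{key} yields
\begin{equation}\label{size}
\sqrt\lambda/C\le\delta_j\le\sigma^8 .
\end{equation}
The sets $B_j=\{r_j<\sigma^2\}$ are disjoint by Lemma \ref{sep}. We define
$$w_j=\frac{8\delta_j^2}{(\delta_j^2+r_j^2)^2},\qquad \chi_j=\chi\Big(\frac{r_j}{\sigma^2}\Big),\qquad W_j=\frac{\chi_jw_j}\omega,\qquad W=\sum_jW_j .$$
The approximated solution and its error are
$$U=TW,\qquad R=\lambda e^U-W .$$
Note that $(\hat\chi_j-\chi_j)w_j=O(\sigma^8)$. Thus $\chi_j$ may replace $\hat\chi_j$ inside $T$ in our applications of Lemma \ref{freeze}. We also introduce the energy $J(u)=\frac12\|u\|^2-\lambda\int_\Omega e^u$.

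\begin{lemma}\label{error}
For admissible $\xi$ we have
\begin{gather}
\lambda e^U=\frac{w_j}{\omega_j}\big(1+O(\sigma^\gamma)\big)\ \text{ in }B_j,\qquad \lambda e^U\le C\sigma^8\ \text{ outside }\bigcup B_j,\label{point}\\
\int_\Omega|R|\le C(L^2d+\sigma^\gamma),\qquad \int_\Omega R\ge-C\sigma^\gamma,\label{R}\\
J(U)=4\pi E(\xi)-\int_\Omega R+O(\sigma^\gamma).\label{JU}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: the pointwise bounds.} By Lemmas \ref{freeze} and \ref{sep}, in $\overline{B_j}$ we have
\begin{equation}\label{Uin}
U=-2\ln(\delta_j^2+r_j^2)+H_{\xi_j}(\xi_j)+\Phi_j(\xi_j)+O(\sigma^\gamma).
\end{equation}
With \eqref{delta}, this gives the first part of \eqref{point}. It also gives $\lambda e^U\le C\delta_j^2\sigma^{-8}\le C\sigma^8$ for $r_j=\sigma^2$. Outside the $B_j$, the positive function $U$ solves $-\Delta U+U=0$ with the Neumann condition on $\partial\Omega$. The maximum principle gives the second part.

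\emph{Step 2: the oscillation of $\omega$.} For $z\in B_j$, \eqref{omega} gives
$$\ln\frac{\omega(z)}{\omega_j}=O(\sigma^\gamma)+\int\ln\frac{|e^{\ii s_j-\sigma}-e^{\ii y}|}{|e^{\ii z}-e^{\ii y}|}\,d\beta(y).$$
By \eqref{sinh} and $|z-s_j|<\sigma^2$, the last quotient is at least $1-C\sigma$. Hence
\begin{equation}\label{lower}
\omega\ge(1-C\sigma^\gamma)\,\omega_j\quad\text{in }B_j .
\end{equation}
Let $I=\{|y-s_j|\le\sqrt\sigma\}$ and $b=\beta(I)$, so that $Lb\le1$ by \eqref{beta}. The quotient is $1+O(\sqrt\sigma)$ outside $I$, and at most $|z-y|^{-1}$ on $I$. By convexity of the exponential and Jensen's inequality,
$$\exp\int_I\ln\frac1{|z-y|}\,d\beta(y)\le1+L\int_I|z-y|^{-1/L}\,d\beta(y).$$
By \eqref{size}, $\int w_j|z-y|^{-1/L}dz\le C\delta_j^{-1/L}\le C$. Together with \eqref{lower} and \eqref{beta}, this gives
$$\int_{B_j}w_j\Big|\frac\omega{\omega_j}-1\Big|\,dz\le C(Ld+\sigma^\gamma).$$
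In $B_j$ we have $\omega R=w_j\big(\frac\omega{\omega_j}(1+O(\sigma^\gamma))-\chi_j\big)$. The last estimate gives the first inequality in \eqref{R}, and \eqref{lower} gives the second.

\emph{Step 3: the energy.} We have $J(U)=\frac12\int WU-\int W-\int R$, and
\begin{equation}\label{massj}
\int_\Omega W_j=4\pi a(\xi_j)+O(\sigma^\gamma).
\end{equation}
Using \eqref{Uin} and $\int_{\rr^2_+}8(1+|y|^2)^{-2}\ln(1+|y|^2)\,dy=4\pi$, we find
$$\int_\Omega W_jU=4\pi a(\xi_j)\big(-4\ln\delta_j-2+H_{\xi_j}(\xi_j)+\Phi_j(\xi_j)\big)+O(\sigma^\gamma).$$
Substituting \eqref{delta} and summing over $j$, we get \eqref{JU}.
\end{proof}

\section{A contraction mapping argument and the proof of the main results}\label{s6}

In the half-plane centered at $s_j$ consider
$$Z_j=\frac{\delta_j(s-s_j)}{\delta_j^2+r_j^2},\qquad Y_j=\frac{2\delta_j^2}{\delta_j^2+r_j^2}.$$
They satisfy $-\Delta Z_j=w_jZ_j$ and $-\Delta Y_j=w_j(Y_j-1)$. Their local $W^{1,p_1}$ norms are $O(\sigma^\gamma)$, and so are their values outside $B_j$. By Lemma \ref{freeze}(i),
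\begin{equation}\label{TZ}
T(W_jZ_j)=\mathbf 1_{B_j}Z_j+O(\sigma^\gamma),\qquad T\big(W_j(Y_j-1)\big)=\mathbf 1_{B_j}Y_j+O(\sigma^\gamma)
\end{equation}
uniformly in $\Omega$. Note also that $\int_\Omega W_jZ_j^2\ge1/C$.

\begin{proposition}\label{inv}
Fix $p\in(1,p_0]$. For small $\lambda$, admissible $\xi$ and invariant $f$ with $\|f\|_{(p)}<\infty$, there are a unique bounded invariant $\phi$ and a unique $b\in\rr^m$ such that
\begin{equation}\label{lin}
\phi=T\Big(W\phi+f+\sum_kb_kW_kZ_k\Big),\qquad \int_\Omega W_jZ_j\phi=0\quad(1\le j\le m).
\end{equation}
Moreover, $\|\phi\|_\infty+\max|b_j|\le C_pL^2\|f\|_{(p)}$.
\end{proposition}

\begin{proof}
By Lemma \ref{T} and the maximum principle, $\phi\mapsto T(W\phi)$ is compact in $L^\infty$. By the Fredholm alternative it is enough to prove the estimate.

Multiply the equation by $W_jZ_j$, integrate, and use the symmetry of $T$ and \eqref{TZ}. The terms $\int W_jZ_j\phi$ cancel, and we get
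$$\max|b_j|\le C\big(\|f\|_{(p)}+\sigma^\gamma\|\phi\|_\infty\big).$$
Next multiply by $W_j(Y_j-1)$. The terms $\int W_jY_j\phi$ cancel, and we get the same bound for $\int_\Omega W_j\phi$. Since $a=a(\xi_j)+O(\sigma^\gamma)$ in $B_j$, the bound also holds for $q_j=\int\chi_jw_j\phi\,dz$.

Suppose now that, along a sequence $\lambda\to0$, we have $\|\phi\|_\infty=1$ and $L^2\|f\|_{(p)}\to0$. Then $\max(|b_j|+|q_j|)=o(L^{-2})$. In the variable $y=(z-s_j)/\delta_j$, let $k_j$ be the logarithmic potential in $\rr^2$ of the even extension of
$$w(y)\Big(\chi_j\phi-\frac{q_j}{4\pi}\Big),\qquad w(y)=\frac8{(1+|y|^2)^2}.$$
This source has integral zero and is $O(w)$. Hence
\begin{equation}\label{decay}
|k_j|\le C(1+|y|)^{-1},\qquad |\nabla k_j|\le C(1+|y|)^{-2}.
\end{equation}
As a function of $z$, $k_j$ has local $W^{1,p_1}$ norm $O(\sigma^\gamma)$, and it is $O(\sigma^\gamma)$ outside $B_j$. Lemma \ref{freeze}(i) gives
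$$T(W_j\phi)=\frac{q_j}{4\pi}TW_j+\mathbf 1_{B_j}k_j+O(\sigma^\gamma).$$
Since $\|TW_j\|_\infty\le CL$ and $m\le CL$, it follows from \eqref{lin} that
$$\phi=\sum_j\mathbf 1_{B_j}k_j+o(1)\quad\text{uniformly in }\Omega .$$
The $B_j$ are disjoint, so $\|k_j\|_\infty\ge\frac12$ for some $j=j(\lambda)$. By \eqref{decay}, a subsequence of these $k_j$ converges uniformly to some $k\not\equiv0$. The limit solves $-\Delta k=wk$ in $\rr^2$, is even in $y_2$, and tends to zero at infinity. By \eqref{lin} it also satisfies $\int wky_1/(1+|y|^2)\,dy=0$.

The bounded solutions of $-\Delta k=wk$ are spanned by
$$\frac{1-|y|^2}{1+|y|^2},\qquad\frac{y_1}{1+|y|^2},\qquad\frac{y_2}{1+|y|^2}$$
(see \cite{BP}). The three conditions on $k$ thus force $k=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ladder}]
Fix $\gamma$ so that Lemma \ref{error} and \eqref{TZ} hold, and put $\tau=\sigma^{\gamma/2}$. We consider configurations with $d(\xi)<2\tau$. They are admissible. By Lemmas \ref{key} and \ref{sep}, they form an open set in the variables $(s_1,\dots,s_m)$, and $\{d\le\tau\}$ is a compact subset of it.

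\emph{Step 1: the contraction.} By \eqref{point} and \eqref{size}, $\|R\|_{(p_0)}+\|W\|_{(p_0)}\le C/\lambda$. On the other hand, $\int|R|\le CL^2\tau$ and $\int W\le CL$, while $|R|\le C\sigma^8$ outside $\C$. By interpolation we can fix $p>1$ so close to $1$ that
$$\|R\|_{(p)}\le\tau^{9/10},\qquad\|W\|_{(p)}\le\tau^{-1/10}.$$
We solve \eqref{lin} with $f=Re^\phi+W(e^\phi-1-\phi)$. On the ball $\|\phi\|_\infty\le\tau^{4/5}$ we have $\|f\|_{(p)}\le C\tau^{9/10}$, and the Lipschitz constant of $\phi\mapsto f$ is at most $C\tau^{7/10}$. By Proposition \ref{inv}, the contraction principle gives a unique solution in this ball, and the solution lies in its interior. The function $u=U+\phi$ satisfies
\begin{equation}\label{proj}
u=T\Big(\lambda e^u+\sum_jb_jW_jZ_j\Big).
\end{equation}
Since $\|\lambda e^u-W\|_{(p)}\le C\tau^{7/10}$, Proposition \ref{inv} also shows that the linearized system is invertible. By the implicit function theorem, $\phi$ and $b$ are $C^1$ functions of $(s_1,\dots,s_m)$. By \eqref{proj}, $u$ is $C^1$ with values in $H^1\cap L^\infty$.

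\emph{Step 2: the reduced energy.} Let $F(\xi)=J(u)$. We have
$$J(u)-J(U)=-\int R\phi+\frac12\|\phi\|^2-\int\lambda e^U(e^\phi-1-\phi).$$
The orthogonality conditions give $\|\phi\|^2=\int\phi\,\big(R+\lambda e^U(e^\phi-1)\big)$. Hence
$$|J(u)-J(U)|\le C\|\phi\|_\infty\int|R|+CL\|\phi\|_\infty^2=o(\tau).$$
We now use \eqref{R} and \eqref{JU}. Where $d=0$ we have $F=4\pi E^*+o(\tau)$. Where $d=\tau$ we have $F\le4\pi(E^*-\tau)+o(\tau)$. So the maximum of $F$ over $\{d\le\tau\}$ is attained at an interior point, which is a critical point of $F$.

\emph{Step 3: the multipliers vanish.} Let $D_k=\delta_k\partial_{s_k}$. At the critical point, \eqref{proj} gives
$$0=D_kF=\sum_jb_jA_{jk},\qquad A_{jk}=\int W_jZ_j\,D_ku .$$
Differentiating the orthogonality conditions and using $U=TW$, we find
$$A_{jk}=\int T(W_jZ_j)\,D_kW-\int D_k(W_jZ_j)\,\phi .$$
By \eqref{delta} and \eqref{size}, $D_k\ln\delta_j=O(\sigma^6)$. Therefore $D_kW=4W_kZ_k+O(\sigma^\gamma)$ in $L^1(\Omega)$, and $D_k(W_jZ_j)$ is bounded in $L^1(\Omega)$. By \eqref{TZ}, $A$ differs from the diagonal matrix with entries $4\int W_j Z_j^2\ge1/C$ by a matrix with entries $O(\tau^{1/2})$. Since $m\le CL$, $A$ is invertible. Thus $b=0$, and $u$ solves \eqref{p}.

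The two estimates in the statement follow from \eqref{point}, \eqref{R}, \eqref{massj} and $\|\phi\|_\infty\le\tau^{4/5}$. Finally, \eqref{omega} gives $\omega_j\le C\sigma^{-4}$, so the connected set $B_j\cap\{w_j>2\omega_j\}$ contains points where $\lambda e^u>4$. By \eqref{point}, $\lambda e^u>1$ on this set, and these $m$ sets cover $\{\lambda e^u>4\}$. Since $\lambda e^u<1$ outside the $B_j$, exactly $m$ components of $\{\lambda e^u>1\}$ meet $\{\lambda e^u>4\}$. This number is invariant under isometries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\in[0,n_*)$ and fix $\theta\in(n/n_*,1)$. Take the solutions just constructed, with any $m=m(\lambda)\ge1$ such that $m/L\to n$. By Theorem \ref{ladder} and invariance, $\lambda e^u/L-\mu_L\rightharpoonup0$.

Along a subsequence, $\mu_L\rightharpoonup\mu$ and $\kappa/L\to c\in[3\eta,\bar a]$. We check the hypotheses of Lemma \ref{limit}. The first follows from the definition of $\kappa$ and \eqref{gae} where $a\ge\eta$, and it is trivial where $a<\eta$. The second follows from $\kappa_j\ge\kappa-1$ and $g\ge-C$. Thus $(\mu,c)$ is a limit pair with $n(\mu)=n$.

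By \eqref{mono}, $\mu$ depends only on $n$. We call it $\mu^n$, and we conclude that the whole family $\lambda e^u/L$ converges to $\mu^n$. Clearly $\mu^0=0$. Setting $\mu^{n_*}=\mu_*$, we get from \eqref{mono} that
$$\|G\mu^n-G\mu^{n'}\|^2\le4\pi\bar a\,|n-n'|\qquad\text{for }n,n'\in[0,n_*].$$
In particular $\mu^n(\partial\Omega)=\int_\Omega G\mu^n$ is continuous in $n$. It equals $0$ at $n=0$ and $M_*$ at $n=n_*$. We distinguish three cases.

If $0<M_0<M_*$, choose $n\in(0,n_*)$ with $\mu^n(\partial\Omega)=M_0$, and take $m=\lceil nL\rceil$.

If $M_0=0$, take $m=\lceil M(\lambda)/(4\pi\bar a)\rceil$. Then $\mu=0$, which forces $c=\bar a$. By Lemma \ref{limit}, $a(\xi_j)\to\bar a$ uniformly in $j$. Hence the mass is $(1+o(1))4\pi\bar am=(1+o(1))M(\lambda)$.

If $M_0=M_*$, take $n_k\uparrow n_*$, so that $\mu^{n_k}\rightharpoonup\mu_*$. Fix a metric for the weak convergence of positive measures on $\overline\Omega$. Choose $\lambda_k\downarrow0$ so that, for $\lambda\le\lambda_k$, the solution with $m=\lceil n_kL\rceil$ exists and has two further properties: $\lambda e^u/L$ is within $1/k$ of $\mu^{n_k}$, and $\lambda e^u\le1/k$ at distance at least $1/k$ from $\partial\Omega$. For $\lambda_{k+1}<\lambda\le\lambda_k$ let $u_\lambda$ be this solution. Then $\lambda e^{u_\lambda}/L\rightharpoonup\mu_*$.

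In each case the mass is $(1+o(1))M(\lambda)$, and $\lambda e^{u_\lambda}\to0$ locally uniformly in $\Omega$. Moreover $\lambda e^{u_\lambda}/L\rightharpoonup\mu$ for a limit pair $(\mu,c)$ with $\mu(\partial\Omega)=M_0$. By Lemma \ref{pair}, $G\mu=V_c$, that is, $\mu=\partial_\nu V_c$. The representation $u_\lambda=T(\lambda e^{u_\lambda})$ now gives $u_\lambda/L\to V_c$ locally uniformly in $\Omega$.
\end{proof}

\end{document}
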